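\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\GG}{\operatorname{GenGamma}}
\newcommand{\PGG}{\operatorname{ProdGenGamma}}
\newcommand{\eqlaw}{\overset{\mathcal L}{=}}
\newcommand{\inlaw}{\overset{\mathcal L}{\longrightarrow}}

\title{Periodic P\'olya urns and Young tableaux\\ via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Young--P\'olya urn is a P\'olya urn which receives $\ell$ extra white balls after every $p$ draws. Banderier, Marchal, and Wallner showed that its rescaled number of black balls converges to a product of Beta and generalized Gamma variables, and that the same law governs the corner of a random triangular Young tableau. We give a short proof of both results, for all values of the parameters. We replace the proportion of black balls by a Beta variable whose parameters are the numbers of black and white balls. This variable factorizes exactly at each finite time, and the law of large numbers gives the limit of each factor. The urn is thus handled without generating functions, moments, or martingales. For tableaux, the same factorization comes from lengthening the first row and applying the hook length formula.
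\end{abstract}

\section{Periodic P\'olya urns}\label{sec:urn}

In the urn of Eggenberger and P\'olya~\cite{EP23}, one repeatedly draws a uniformly random ball and puts it back together with a new ball of the same colour. More general rules are recorded in a $2\times2$ \emph{replacement matrix}. Its first row lists the numbers of black and white balls added after a black draw, and its second row those added after a white draw. Banderier, Marchal, and Wallner~\cite{BMW18,BMW20} let this matrix vary periodically in time, and singled out the following family.

\begin{definition}
Let $p\ge1$ and $\ell\ge0$ be integers. The \emph{Young--P\'olya urn of period $p$ and parameter $\ell$} starts with $b_0\ge1$ black and $w_0\ge0$ white balls, and uses the matrix
\[
\begin{pmatrix}1&\ell\\0&1+\ell\end{pmatrix}\ \text{at steps } p,2p,3p,\dots,
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix}\ \text{at all other steps.}
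\]
\end{definition}

We write $B_n$ and $W_n$ for the numbers of black and white balls after $n$ steps. Their sum $S_n=b_0+w_0+n+\ell\lfloor n/p\rfloor$ is not random. Our running example is $p=2$, $\ell=b_0=w_0=1$, where $(B_2,W_2)$ is uniform on $\{(3,2),(2,3),(1,4)\}$.

\begin{definition}
Let $a,b,q>0$. The law $\Beta(a,b)$ and the generalized Gamma law $\GG(a,q)$ have the respective densities
\[
f_{a,b}(x)=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\,x^{a-1}(1-x)^{b-1}\ \text{ on }(0,1),
\qquad
\frac{q\,x^{a-1}e^{-x^q}}{\Gamma(a/q)}\ \text{ on }(0,\infty).
\]
We put $\Beta(a,0):=1$. The Gamma law is $\mathbf\Gamma(a):=\GG(a,1)$.
\end{definition}

We use the same symbol for a law and for a random variable with this law, and \emph{the factors in a product of such symbols are always independent}. A change of variable gives $\mathbf\Gamma(a/q)^{1/q}\eqlaw\GG(a,q)$.

Here is the main limit theorem of~\cite{BMW18}, in its general form.

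\begin{theorem}\label{thm:urn}
Put $\delta=p/(p+\ell)$. As $n\to\infty$,
\begin{equation}\label{eq:main}
\frac{p^\delta}{p+\ell}\,\frac{B_n}{n^\delta}\ \inlaw\ \Beta(b_0,w_0)\prod_{i=0}^{\ell-1}\GG(b_0+w_0+p+i,\,p+\ell).
\end{equation}
For $p=2$ and $\ell=b_0=w_0=1$, this reads $\ \dfrac{2^{2/3}}{3}\dfrac{B_n}{n^{2/3}}\inlaw\GG(1,3)$.
\end{theorem}

The limit in~\eqref{eq:main} is denoted by $\PGG(p,\ell,b_0,w_0)$. We prove Theorem~\ref{thm:urn} in Sections~\ref{sec:identity} and~\ref{sec:limit}, and its counterpart for Young tableaux (Theorem~\ref{thm:corner}) in Section~\ref{sec:tableaux}. The results of~\cite{BMW18} on generating functions are neither used nor reproved. The earlier work closest to ours is the following.

\begin{itemize}
\item In~\cite{BMW18,BMW20}, the moments of $B_n$ are extracted from differential equations for the generating function of histories. The running example is also covered by Pek\"oz, R\"ollin, and Ross~\cite{PRR16}, who obtain a rate of convergence by Stein's method.

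\item The simplest earlier proof of Theorem~\ref{thm:urn} that we know is Kuba's~\cite{Kuba24}. It computes the rising factorial moments of $B_n$ by a one-step recurrence, estimates them by Stirling's formula, and converts them to ordinary moments. It then applies Carleman's criterion and the Fr\'echet--Shohat theorem, and identifies the limit by Gauss's multiplication formula. None of these steps is needed below. (Kuba also treats real parameters and almost sure convergence, which we do not.)

\item Attaching an independent Beta variable to each arrival is a known device for preferential attachment: see Berger, Borgs, Chayes, and Saberi~\cite{BBCS14}, Pek\"oz, R\"ollin, and Ross~\cite{PRR17}, and, for arbitrary arrival times, Bloem-Reddy and Orbanz~\cite{BO17}. In that setting, S\'enizergues~\cite[Section~5.1.2]{Sen21} obtains products of generalized Gamma processes from periodic data. Proposition~\ref{prop:urn} below is a finite-time version of this device. Our contribution is to state it in a form which is checked one ball at a time, and from which the limit can be read off.
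\end{itemize}

We start with this exact identity.

\section{A product identity for periodic P\'olya urns}\label{sec:identity}

We rely on one textbook fact, the basis of the beta-gamma algebra (see e.g.~\cite{Duf10}). If $G\sim\mathbf\Gamma(a)$ and $G'\sim\mathbf\Gamma(b)$ are independent, then
\begin{equation}\label{eq:ratio}
\frac{G}{G+G'}\sim\Beta(a,b)\quad\text{is independent of}\quad G+G'\sim\mathbf\Gamma(a+b).
\end{equation}
Take a third independent variable $G''\sim\mathbf\Gamma(c)$ and multiply $\frac{G}{G+G'}$ by $\frac{G+G'}{G+G'+G''}$. This gives the classical rule
\begin{equation}\label{eq:chain}
\Beta(a,b)\,\Beta(a+b,c)\ \eqlaw\ \Beta(a,b+c),
\end{equation}
which is trivially true for $b=0$ as well.

For a random pair $(B,W)$, let $\Beta(B,W)$ denote a variable whose conditional law given $(B,W)=(b,w)$ is $\Beta(b,w)$. It is a smoothed version of the proportion $B/(B+W)$. From now on, we write
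\[
q:=p+\ell\qquad\text{and}\qquad a_i:=b_0+w_0+p+i\quad(0\le i<\ell).
\]

\begin{proposition}\label{prop:urn}
For every $n\ge0$, one has $\Beta(B_n,W_n)\eqlaw Z_{\lfloor n/p\rfloor}$, where
\begin{equation}\label{eq:Z}
Z_m:=\Beta(b_0,w_0)\prod_{i=0}^{\ell-1}\ \prod_{k=0}^{m-1}\Beta(a_i+kq,\,1).
\end{equation}
\end{proposition}

\begin{proof}
One period of the urn consists of $p$ \emph{ordinary draws}, each adding one ball of the colour drawn, followed by $\ell$ \emph{arrivals}, each adding one white ball. We follow the law of $\Beta(B,W)$ through these moves, where $(B,W)$ is the current composition. Condition on the composition $(b,w)$ before a move. The total $s=b+w$ is the same for all possible $(b,w)$.

\emph{An ordinary draw does not change the law.} Indeed, the density after the draw is
\[
\frac bs\,f_{b+1,w}(x)+\frac ws\,f_{b,w+1}(x)=x\,f_{b,w}(x)+(1-x)\,f_{b,w}(x)=f_{b,w}(x).
\]
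(If $w=0$, the variable equals $1$ both before and after the draw.)

\emph{An arrival multiplies the variable by an independent $\Beta(s,1)$.} Indeed, \eqref{eq:chain} gives $\Beta(b,w+1)\eqlaw\Beta(b,w)\Beta(s,1)$, and the law of the last factor does not depend on $(b,w)$.

After $n$ steps, $\lfloor n/p\rfloor$ periods are complete. The arrivals of the $(k+1)$-st period find $s=a_i+kq$ balls in the urn, for $i=0,\dots,\ell-1$. This gives~\eqref{eq:Z}.
\end{proof}

In the running example at time $2$, the density $\frac13(f_{3,2}+f_{2,3}+f_{1,4})(x)=\frac43(1-x^3)$ is indeed that of $\Beta(1,1)\Beta(4,1)$.

\section{The limit law of periodic P\'olya urns}\label{sec:limit}

We first check that the smoothing has no effect on the limit. We state this for arbitrary random pairs, as it will serve again for tableaux.

\begin{lemma}\label{lem:smooth}
Let $B_n\ge1$ and $W_n\ge0$ be random integers with a deterministic sum $S_n\to\infty$, and let $0<\varepsilon_n\to0$. If $\varepsilon_nS_n\Beta(B_n,W_n)\inlaw L$ with $L>0$ almost surely, then $\varepsilon_nB_n\inlaw L$.
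\end{lemma}

\begin{proof}
Let $G_1<G_2<\cdots$ be the partial sums of independent $\mathbf\Gamma(1)$ variables, independent of the $B_n$. By the law of large numbers, $G_k/k\to1$ almost surely. By~\eqref{eq:ratio}, $\Beta(B_n,W_n)\eqlaw G_{B_n}/G_{S_n}$, so the hypothesis gives $\varepsilon_nG_{B_n}\inlaw L$. For a fixed integer $K\ge1$,
\[
\PR(B_n\le K)=\PR(\varepsilon_nG_{B_n}-\varepsilon_nG_K\le0)\longrightarrow\PR(L\le0)=0 .
\]
Thus $B_n\to\infty$ in probability, whence $G_{B_n}/B_n\to1$ in probability. Slutsky's lemma now gives $\varepsilon_nB_n\inlaw L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
The distribution function of $\Beta(a,1)$ is $x^a$, so $\Beta(a,1)^q\eqlaw\Beta(a/q,1)$. Hence the $q$-th power of each inner product in~\eqref{eq:Z} telescopes by~\eqref{eq:chain}:
\[
\Bigl(\,\prod_{k=0}^{m-1}\Beta(a+kq,1)\Bigr)^{q}\ \eqlaw\ \prod_{k=0}^{m-1}\Beta\Bigl(\frac aq+k,1\Bigr)\ \eqlaw\ \Beta\Bigl(\frac aq,m\Bigr).
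\]
By~\eqref{eq:ratio}, the last variable can be written as $G/(G+G_m)$, where $G\sim\mathbf\Gamma(a/q)$ and $G_m$ is a sum of $m$ further independent $\mathbf\Gamma(1)$ variables. By the law of large numbers, $mG/(G+G_m)\to G$. Taking $q$-th roots, we get
\begin{equation}\label{eq:one}
m^{1/q}\prod_{k=0}^{m-1}\Beta(a+kq,1)\ \inlaw\ \GG(a,q).
\end{equation}
We apply this to $a=a_0,\dots,a_{\ell-1}$. By independence,
\begin{equation}\label{eq:Zlimit}
m^{\ell/q}\,Z_m\ \inlaw\ \PGG(p,\ell,b_0,w_0).
\end{equation}
Now take $m=\lfloor n/p\rfloor$, so that $S_n\sim qm$. By Proposition~\ref{prop:urn} and~\eqref{eq:Zlimit}, Lemma~\ref{lem:smooth} applies with
\[
\varepsilon_n=\frac{m^{\ell/q}}{S_n}\sim\frac{1}{q\,m^{\delta}}\sim\frac{p^\delta}{p+\ell}\,\frac1{n^{\delta}},
\]
and this is~\eqref{eq:main}. In the running example, $Z_m=\Beta(1,1)\Beta(4,1)\cdots\Beta(3m+1,1)$ is a single product of the form~\eqref{eq:one}, with $a=1$ and $q=3$. The limit is then $\GG(1,3)$.
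\end{proof}

\begin{remark}
The arrivals need not be grouped at the end of the period. Suppose, as in~\cite{BMW20}, that the $j$-th draw of each period is followed by $\ell_j$ arrivals, with $\ell_1+\dots+\ell_p=\ell$. Let $a_0,\dots,a_{\ell-1}$ be the numbers of balls found by the arrivals of the first period. The same proof gives~\eqref{eq:main} with the limit $\Beta(b_0,w_0)\prod_i\GG(a_i,p+\ell)$.
\end{remark}

In the next section, we find the variable $Z_m$ inside a Young tableau.

\section{Urns, hooks, and Young tableaux}\label{sec:tableaux}

We draw Young diagrams in the French way, so the first (longest) row is at the bottom. A \emph{Young tableau} on a diagram $\lambda$ with $N$ cells is a bijective labelling of the cells by $1,\dots,N$ which increases to the right and upwards. The \emph{hook length} $h(c)$ of a cell $c$ counts $c$ itself, the cells to its right in its row, and the cells above it in its column. The hook length formula of Frame, Robinson, and Thrall~\cite{FRT54} states that the number of tableaux of shape $\lambda$ is
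\[
d(\lambda)=\frac{N!}{\prod_{c\in\lambda}h(c)}.
\]

For integers $p,\ell,n\ge1$, the \emph{triangular} diagram has $p$ rows of each of the lengths $n\ell,(n-1)\ell,\dots,\ell$. It has $N=p\ell n(n+1)/2$ cells.

\begin{theorem}\label{thm:corner}
Let $X_n$ be the entry in the lower right corner of a uniformly random Young tableau of this triangular shape, and put $\delta=p/(p+\ell)$. As $n\to\infty$,
\[
\frac{2}{p\ell}\,\frac{N-X_n}{n^{1+\delta}}\ \inlaw\ \PGG(p,\ell,p,\ell).
\]
\end{theorem}

This is the corner theorem of~\cite{BMW18}, with its normalizing constant corrected (see Remark~\ref{rem:constant}). The proof sketched there and completed in~\cite{BMW20} passes from tableaux to linear extensions of a tree by the density method, then to a smaller tree, and finally to an urn. We replace these steps by one identity, valid for every shape.

\begin{proposition}\label{prop:hook}
Let $\lambda$ be a diagram with $N\ge1$ cells, and let $h_1,\dots,h_t$ be the hook lengths in its first row. Let $X$ be the last entry of the first row in a uniformly random tableau of shape $\lambda$. Then
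\begin{equation}\label{eq:hook}
\Beta(N+1-X,\,X)\ \eqlaw\ \prod_{j=1}^{t}\Beta(h_j,1).
\end{equation}
\end{proposition}

For rectangles, this is due to Marchal~\cite{Mar15}, whose continuous tableaux amount to the same smoothing. That the law of the corner is governed by the hook lengths of the first row is the idea behind the trees of~\cite{BMW18,BMW20}. Gansner's trace formula~\cite{Gan81} contains an analogue of~\eqref{eq:hook} for reverse plane partitions, and Marciniak and \'Sniady~\cite{MS24} study the same entry through Schensted insertion. The proof below uses none of these results.

\begin{proof}
Write $x^{\overline r}=x(x+1)\cdots(x+r-1)$, so that $\E\bigl(\Beta(a,b)^r\bigr)=a^{\overline r}/(a+b)^{\overline r}$. Let $\lambda^{+r}$ be the diagram $\lambda$ with $r$ new cells at the end of its first row. We compute $d(\lambda^{+r})/d(\lambda)$ in two ways.

A tableau of shape $\lambda^{+r}$ is determined by two things: the relative order of the labels of the old cells, which is a tableau $T$ of shape $\lambda$, and the set of the $r$ labels of the new cells. The only constraint is that these $r$ labels exceed the label of the last old cell of the first row. That cell carries the $X(T)$-th smallest old label, so the constraint says exactly that the set lies in $\{X(T)+1,\dots,N+r\}$. Therefore
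\[
\frac{d(\lambda^{+r})}{d(\lambda)}=\E\binom{N+r-X}{r}=\frac{\E\bigl((N+1-X)^{\overline r}\bigr)}{r!}.
\]
On the other hand, the new cells have hook lengths $r,\dots,1$, each $h_j$ becomes $h_j+r$, and no other hook length changes. The hook length formula gives
\[
\frac{d(\lambda^{+r})}{d(\lambda)}=\frac{(N+1)^{\overline r}}{r!}\prod_{j=1}^t\frac{h_j}{h_j+r}.
\]
Comparing the two expressions, we obtain, for every integer $r\ge0$,
\begin{equation}\label{eq:moments}
\E\left(\frac{(N+1-X)^{\overline r}}{(N+1)^{\overline r}}\right)=\prod_{j=1}^t\frac{h_j}{h_j+r}.
\end{equation}
These are the $r$-th moments of the two sides of~\eqref{eq:hook}. Both variables lie in $[0,1]$, so their laws agree by the Weierstrass approximation theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
For $0\le k<n$ and $0\le i<\ell$, consider the cell of the first row which has $k\ell+i$ cells to its right. Its column has height $(k+1)p$, so its hook length is $p+i+kq$.

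Put $b_0=p$ and $w_0=\ell$, so that $a_i=p+i+q$. In~\eqref{eq:hook}, the factors with $k=0$ multiply to $\Beta(p,\ell)$ by~\eqref{eq:chain}. The others are $\Beta(a_i+(k-1)q,1)$ for $1\le k<n$. Hence
\[
\Beta(N+1-X_n,\,X_n)\ \eqlaw\ Z_{n-1}.
\]
By~\eqref{eq:Zlimit}, Lemma~\ref{lem:smooth} applies to the pair $(N+1-X_n,X_n)$ with
\[
\varepsilon_n=\frac{(n-1)^{\ell/q}}{N+1}\sim\frac{2}{p\ell}\,\frac{1}{n^{1+\delta}}.
\]
As $\varepsilon_n\to0$, we may replace $N+1-X_n$ by $N-X_n$ in its conclusion.
\end{proof}

\begin{remark}\label{rem:constant}
The arXiv text of~\cite{BMW18} prints the constant $p^\delta/(p+\ell)$ of the urn in place of $2/(p\ell)$. Since the limit is positive, only one value of the constant can be right. As a check, take $p=\ell=1$ and $r=1$ in~\eqref{eq:moments}. Wallis's formula gives
\[
\E(N+1-X_n)=(N+1)\prod_{k=1}^n\frac{2k-1}{2k}\sim\frac{n^{3/2}}{2\sqrt\pi},
\]
while $\PGG(1,1,1,1)$ has mean $1/\sqrt\pi$. This agrees with the constant $2$, and not with the printed value $1/2$. The exponent and the limit law are those of~\cite{BMW18}. We claim no priority for the correction; see~\cite{BMW20} for the authors' own later treatment.
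\end{remark}

\section{Conclusion and further work}

After smoothing, both the urn and the corner of the tableau are products of independent Beta variables. There is one factor $\Beta(s,1)$ for each urn size $s$ met by an arriving white ball, or for each hook length $s$ in the first row. Periodicity splits these numbers into $\ell$ arithmetic progressions of difference $p+\ell$. Each progression telescopes and yields one generalized Gamma factor, whose parameters are its first term and its difference. This explains the form of~\eqref{eq:main}.

The argument has two natural limits. The splitting into progressions needs an integer $\ell$, whereas Kuba~\cite{Kuba24} also obtains limit laws for real $\ell$. The count behind Proposition~\ref{prop:hook} needs the new cells to touch a single old cell, which confines it to the ends of the first row and of the first column. It would be interesting to find an equally direct approach to the other corners of the triangle.

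\end{document}
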